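\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\hol}{\mathfrak{l}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\title{Classification of integrable crosscaps\\ in symmetric space sigma models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the integrable crosscaps of the classical sigma models on all compact, simply connected, irreducible symmetric spaces and on $AdS_N$, $N\geq4$. We allow general antipodal gluing conditions that are linear in first derivatives, and we assume neither an involution of the target nor the existence of a $K$-matrix. We show that the integrability condition for the transfer matrix implies a $KT$-relation with a rational, field dependent $K$-matrix, and we find all solutions. Besides the involutions there is a new family, in which antipodal points are glued by a B\"acklund transformation. The residual symmetries obtained for $S^5$ and $\mathbb{C}\mathrm{P}^3$ agree with those of the spin chain crosscaps at weak coupling. This removes both discrepancies of the previous classification.
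\end{abstract}

\section{Introduction}

Crosscap states have lately joined boundary states as a tool in integrable models. They originate in 2d CFT \cite{Ishibashi}, and Caetano and Komatsu \cite{CK} carried them over to integrable field theories and to spin chains, where they entangle antipodal sites. Like integrable boundary states \cite{GZ,PPV}, they obey
\begin{equation}
\langle C|\mathcal{T}(u)=\langle C|\mathcal{T}^{\beta}(-u),\label{eq:quantum}
\end{equation}
where $\mathcal{T}$ is the transfer matrix and $\beta$ is the identity or charge conjugation. Gombor \cite{G1} obtained (\ref{eq:quantum}) for $\mathfrak{gl}(N)$ chains from a $KT$-relation and classified its solutions. In AdS/CFT such states describe $\mathcal{N}=4$ SYM on $\mathbb{R}\mathrm{P}^4$ \cite{CR}. The recent paper \cite{CKSW} expresses one-point functions of this theory as crosscap overlaps and relates them to the worldsheet crosscap of an O1-plane.

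The classical theory, relevant at strong coupling, was developed by Gombor in \cite{G2}. There a crosscap is by definition an identification $X(\tau,\sigma+L/2)=\alpha(X(-\tau,\sigma))$ with an involutive isometry $\alpha$, and integrability is established with a constant $K$-matrix. This gave lists of crosscaps for $SU(N)$, $S^{N-1}$, $AdS_N$ and $\mathbb{C}\mathrm{P}^{N-1}$, which were then applied to the superstring. The lists differ from the weak coupling ones in two places: they have no $U(3)$ symmetric crosscap on $S^5$ and no $Sp(4)$ symmetric crosscap on $\mathbb{C}\mathrm{P}^3$. Since they rest on an ansatz, they also leave open whether the classical version of (\ref{eq:quantum}) has other solutions.

Our aim is to solve the classical integrability condition without this ansatz. We first prove that it implies a $KT$-relation, and then find all $K$-matrices. For a compact, simply connected, irreducible symmetric space the answer is the following. The integrable crosscaps are labelled by the isometries $\alpha$ such that \emph{$\alpha^2$ acts trivially on the symmetry algebra}; on group manifolds some of them have one further real parameter. The crosscap places $X(\sigma+L/2)$ at the \emph{midpoint of a shortest geodesic from $\alpha(X(\sigma))$ to $\alpha^{-1}(X(\sigma))$}. For $\alpha^2=1$ this is the usual identification. For $\alpha^2\neq1$ the midpoint is not unique and we obtain a new kind of crosscap. The missing $U(3)$ crosscap is of this kind. We prove a parallel result for $AdS_N$. Only bosonic sigma models are treated.

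Several ingredients come from earlier work. The B\"acklund and dressing transformations of sigma models are classical \cite{Pohl,ZM,HSS}. They appear as defect conditions in \cite{BCZ}, and for sigma models in \cite{DR}. Defects were described by submanifolds of a product of targets in \cite{FSW}. Crosscaps wrapped by non-invertible lines were proposed in rational CFT in \cite{HKKL}. Midpoint sets of the above type are known in geometry from the centrioles of \cite{CN}, and recovering a connection from traces of holonomies is an old idea in gauge theory \cite{Giles}. To our knowledge the B\"acklund crosscaps and the completeness of the classification are new.

Sections \ref{sec:def} and \ref{sec:lax} define general crosscaps and their integrability. Section \ref{sec:KT} derives the $KT$-relation and section \ref{sec:back} constructs the new solutions. In section \ref{sec:class} we prove that there are no others and work out examples. Section \ref{sec:adscft} applies the results to AdS/CFT.

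\section{Crosscaps of sigma models}\label{sec:def}

The target $\M$ is either a compact, simply connected, irreducible Riemannian symmetric space (the \emph{compact case}) or the hyperboloid $AdS_N\subset\mathbb{R}^{2,N-1}$ with $N\geq4$. Let $G$ be the connected isometry group and $\g$ its Lie algebra. The geodesic reflection at $x\in\M$ gives an involution $s_x$ of $\g$ with eigenspaces
\begin{equation}
\g=\h_x\oplus\p_x,\qquad[\p_x,\p_x]=\h_x,\qquad[\h_x,\p_x]=\p_x,\label{eq:sym}
\end{equation}
and $\p_x$ is irreducible under the stabilizer $\h_x$. We identify $T_x\M$ with $\p_x$, so that geodesics are $t\mapsto e^{ta}x$ with $a\in\p_x$. The metric is the restriction of an invariant form $\langle\,,\rangle$ on $\g$. Either $\g_{\mathbb{C}}$ is simple, or $\M$ is a group manifold and $\g=\g_1\oplus\g_2$, with the two factors exchanged by $s_x$. In both cases we write $\g=\bigoplus_j\g_j$.

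An isometry $\alpha$ induces an automorphism $\alpha_*$ of $\g$. Conversely, an automorphism $R$ with $Rs_x=s_yR$ comes from a unique isometry that sends $x$ to $y$.

The worldsheet is the Lorentzian half cylinder $\tau\leq0$, $\sigma\equiv\sigma+L$. With $\partial_\pm=\frac12(\partial_\sigma\pm\partial_\tau)$, we write at $\tau=0$
\begin{equation}
x=X(\sigma),\quad y=X(\sigma+\tfrac L2),\quad u_\pm=\partial_\pm X(\sigma)\in\p_x,\quad v_\pm=\partial_\pm X(\sigma+\tfrac L2)\in\p_y .
\end{equation}
The crosscaps of \cite{G2} have the form $y=\alpha(x)$, $v_\mp=\alpha_*u_\pm$ with $\alpha^2=1$. We call them \emph{geometric}.

To generalize them we regard $q=(x,y)$ as one field with values in $\M\times\M$. The shift by $L/2$ acts as the flip $\iota(x,y)=(y,x)$. Let $Q\subset\M\times\M$ be a connected, closed, embedded submanifold. Let $\Gamma_q$, $q\in Q$, be a smooth family of invertible linear maps of $\p_x\oplus\p_y$ with
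\begin{equation}
\operatorname{im}(1+\Gamma_q)=T_qQ .\label{eq:image}
\end{equation}
Both $Q$ and $\Gamma$ must be invariant under $\iota$. The corresponding \emph{gluing condition} is
\begin{equation}
q(\sigma)\in Q,\qquad(u_-,v_-)=\Gamma_q(u_+,v_+).\label{eq:glue}
\end{equation}
Equation (\ref{eq:image}) says that $\partial_\sigma q$ can be any tangent vector of $Q$. This is the usual description of a D-brane by a gluing matrix. In the compact case it includes every condition
\begin{equation}
q(\sigma)\in Q,\qquad\langle\partial_\tau q,\delta q\rangle=\mathcal{F}(\partial_\sigma q,\delta q)\quad\text{for all }\delta q\in T_qQ,\label{eq:var}
\end{equation}
with an $\iota$-invariant two-form $\mathcal{F}$ on $Q$. These are the conditions with orthogonal $\Gamma$. We do not assume orthogonality, nor any residual symmetry.

If $\Gamma$ is block diagonal everywhere, each wave is reflected where it arrives and (\ref{eq:glue}) describes a boundary. Otherwise we call (\ref{eq:glue}) a \emph{crosscap}. The definition excludes extra fields on the circle $\tau=0$ and dimensionful parameters.

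\section{Lax description}\label{sec:lax}

The current is $J=-2\,dX$, viewed as a $\g$-valued one-form. The spatial part of the Lax connection is $A_\sigma=(J_\sigma+\lambda J_\tau)/(1-\lambda^2)$, which agrees with \cite{G2} up to $\lambda\to i\lambda$. We mostly use
\begin{equation}
z=\frac{1+\lambda}{1-\lambda},\qquad U(z)=-A_\sigma=(1+z)u_++(1+z^{-1})u_-,
\end{equation}
and we write $\tilde U(z)$ for the same expression at $\sigma+L/2$. The derivative $D=\partial_\sigma-\ad(\partial_\sigma X)$ commutes with $s_X$ and restricts to the Levi-Civita connection on $\p_X$. In terms of it,
\begin{equation}
\partial_\sigma-\ad U(z)=D-\ad(zu_++z^{-1}u_-).\label{eq:D}
\end{equation}

The monodromy $T(z)=\overleftarrow{\mathcal{P}\exp}\int_0^LU\,d\sigma$ is taken in the simply connected group of $\g_{\mathbb{C}}$. It factorizes as $T=T^{(2)}T^{(1)}$ into the holonomies of the two halves of the circle. Each representation $V$ gives a conserved transfer matrix $\mathcal{T}_V=\Tr_VT$. The map $\lambda\to-\lambda$ is $z\to1/z$. We therefore call a gluing condition \emph{integrable} if there are faithful irreducible representations $V,V'$ of $\g_{\mathbb{C}}$ such that
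\begin{equation}
\mathcal{T}_V(z)=\mathcal{T}_{V'}(1/z)\label{eq:int}
\end{equation}
for all $z$ and all smooth Cauchy data obeying (\ref{eq:glue}).

This covers the untwisted and twisted conditions of \cite{G2}. For the cosets one takes the defining representation and its conjugate. For the principal chiral model, the two components of $U(z)$ are gauge equivalent to the usual Lax matrix at $z$ and at $-z$. The bifundamental representation thus has $\mathcal{T}_V(z)=\mathcal{T}(z)\mathcal{T}(-z)$, and the conditions of \cite{G2} again imply (\ref{eq:int}).

\section{Lax description of crosscaps}\label{sec:KT}

Usually one postulates a $KT$-relation and deduces (\ref{eq:int}). In this section we go in the opposite direction.

\subsection{The holonomy algebra}

Put $\dd=\g_{\mathbb{C}}\oplus\g_{\mathbb{C}}$ and $\rho=1+\Gamma$. A \emph{controlled path} is a piecewise smooth path $q(\sigma)$ in $Q$ together with a control $w(\sigma)\in\p_x\oplus\p_y$ such that $\partial_\sigma q=\rho(w)$. By (\ref{eq:image}) every path has a control. For $w=(u_+,v_+)$ the pair $(U,\tilde U)$ equals
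\begin{equation}
B(z;w)=(1+z)w+(1+z^{-1})\Gamma w\in\dd .
\end{equation}
Reparametrizations do not change the holonomy of $B$, and they can make $w$ vanish to all orders at the corners and ends. Hence every controlled path from $q$ to $\iota q$, parametrized by $[0,L/2]$, gives smooth Cauchy data obeying (\ref{eq:glue}). Its holonomy is $(T^{(1)},T^{(2)})$.

Fix $z$ and let $\mathbb{B}(w)=(B(z;w),B(1/z;w))$. The holonomies of $\mathbb{B}$ around controlled loops at $q$ form a group. Let $\hol_q\subset\dd\oplus\dd$ be the Lie algebra of its Zariski closure. Transport along controlled paths maps these algebras onto each other, so
\begin{equation}
\nabla_w=\partial_{\rho(w)}-\ad\mathbb{B}(w)
\end{equation}
preserves the sections of $\hol$. For local sections $w,w'$ choose $w''$ such that $\rho(w'')$ is the commutator of the vector fields $\rho(w)$ and $\rho(w')$. Define the curvature $C$ by
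\begin{equation}
\ad C=[\nabla_w,\nabla_{w'}]-\nabla_{w''}.\label{eq:curv}
\end{equation}
Then $C\in\hol$. Indeed, a right inverse of $\rho$ turns $\mathbb{B}$ into an ordinary connection on $Q$, whose curvature lies in $\hol$ by the Ambrose--Singer theorem. Any other control differs by some $w_0\in\ker\rho$. The constant path with control $w_0$ is a loop, so $\mathbb{B}(w_0)\in\hol$.

The curvature and its covariant derivatives are Laurent polynomials in $z$ whose coefficients are real and smooth in $q$. They vanish at $z=-1$, where $\mathbb{B}=0$. By (\ref{eq:D}), $z\to-z$ acts on them as $s_x\oplus s_y$ on each copy of $\dd$. For large $z$,
\begin{equation}
\begin{split}
C&=z^2\big([w,w'],\,[\Gamma w,\Gamma w']\big)+O(z),\\
\nabla_{w_1}C&=-z^3\big([w_1,[w,w']],\,[\Gamma w_1,[\Gamma w,\Gamma w']]\big)+O(z^2).
\end{split}\label{eq:lead}
\end{equation}
By (\ref{eq:sym}) and the invertibility of $\Gamma$, these commutators span $\dd$ in each slot. Therefore $\hol_q$ projects onto both copies of $\dd$ for all but finitely many $z$.

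\subsection{The $KT$-relation}

Take such a $z$, and fix a controlled path from $q$ to $\iota q$ with $\mathbb{B}$-holonomy $(h_1,h_2,h_3,h_4)$. If we precede it by a loop with holonomy $(g_1,g_2,g_3,g_4)$, the integrability condition gives
\begin{equation}
\Tr_V(h_2g_2h_1g_1)=\Tr_{V'}(h_4g_4h_3g_3).\label{eq:coef}
\end{equation}
This identity extends to the Zariski closure. The identity component of the closure acts irreducibly on $V\otimes V$ through $(g_1,g_2)$, and on $V'\otimes V'$ through $(g_3,g_4)$. By (\ref{eq:coef}) the two representations share a nonzero matrix coefficient, so they are equivalent. Since $V$ and $V'$ are faithful, the two projections $\hol_q\to\dd$ have the same kernel, which must then vanish. Thus $\hol_q$ is the graph of an automorphism $\Phi(z,q)$ of $\dd$. Invariance under transport reads
\begin{equation}
\partial_{\rho(w)}\Phi=\ad B(1/z;w)\,\Phi-\Phi\,\ad B(z;w).\label{eq:Phi}
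\end{equation}

Near any $q$ we can pick elements (\ref{eq:lead}) whose leading terms in the first slot form a basis of $\dd$. The map $\Phi$ sends their first slots to their second slots. Hence $\Phi$ is rational in $z$ and regular at $z=\infty$, with Taylor coefficients smooth in $q$. It preserves the Killing form, so it is invertible wherever it is regular. The definition of $\hol_q$ gives $\Phi(1/z)=\Phi(z)^{-1}$, so $\Phi$ is also regular at $z=0$.

The order $z$ term of (\ref{eq:Phi}) is $\Phi(\infty)w=\Gamma w$. Thus $\Gamma$ extends to an automorphism of $\dd$, which preserves $\p_x\oplus\p_y$ and its commutator algebra $\h_x\oplus\h_y$. The only irreducible submodules of $\p_x\oplus\p_y$ under this algebra are $\p_x$ and $\p_y$. So $\Gamma$ either preserves or exchanges them, and by continuity $\Phi(z,q)$ does the same to the two copies of $\g_{\mathbb{C}}$, for all $z$ and $q$. In particular, an integrable gluing condition cannot mix reflection with transmission.

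For a crosscap the two copies are exchanged. Let $K(z,q)$ be the block of $\Phi$ from the first copy to the second. By flip invariance the other block is $K(z,\iota q)$.

In summary, \emph{every integrable crosscap has a $K$-matrix} $K(z,q)\in\mathrm{Aut}\,\g_{\mathbb{C}}$. It is rational in $z$, real for real $z$, regular at $0$ and $\infty$, and it satisfies
\begin{gather}
\partial_\sigma K=\ad\tilde U(1/z)\,K-K\,\ad U(z),\label{eq:KT}\\
K(1/z,\iota q)\,K(z,q)=1,\label{eq:flip}\\
K(-z)=s_yK(z)s_x .\label{eq:twist}
\end{gather}
It determines the gluing condition through
\begin{equation}
v_\mp=R_\pm u_\pm,\qquad R_+=K(\infty),\qquad R_-=K(0).\label{eq:R}
\end{equation}
From now on we use $u_+,u_-\in\p_x$ as the free controls.

We note two consequences. First, $K$ is unique: any solution of (\ref{eq:KT}) defines a parallel automorphism of $\dd$, whose graph must contain $\hol_q$. Second, integrating (\ref{eq:KT}) multiplies $K$ by inner automorphisms that are holomorphic on $\mathbb{C}^*$. Hence the positions and orders of the poles of $K$ on each $\g_j$ do not depend on $q$.

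\section{B\"acklund crosscaps}\label{sec:back}

We now construct solutions, first of (\ref{eq:KT}) and then of (\ref{eq:flip}).

In the compact case we use one standard theorem \cite[Ch.~VII, \S8]{Helg}. Choose a maximal abelian subspace of $\p_x$ and a closed Weyl chamber in it. Let $\Delta$ be the set of $b$ in the chamber for which the eigenvalues of $\ad b$ have modulus at most $\pi$. Then every orbit of the stabilizer of $x$ contains $e^bx$ for exactly one $b\in\Delta$. A shortest geodesic has no interior conjugate points, so its initial vector is conjugate to an element of $\Delta$. It follows that $e^{tb}x$, $0\leq t\leq1$, is shortest exactly when the eigenvalues of $\ad b$ have modulus at most $\pi$. Moreover, two shortest geodesics with the same ends are related by the stabilizer of $x$.

\subsection{Solutions of the $KT$-relation}\label{sec:sol}

Let $\alpha$ be an isometry and $\Omega=\alpha_*$. Let $\mathcal{O}$ be a $G$-orbit of pairs $(x,a)$ with
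\begin{equation}
a=\textstyle\sum_ja_j\in\p_x,\qquad(\ad a)^3=-\ad a .\label{eq:cubic}
\end{equation}
If $\g$ is simple we set $\chi_1=\pi/2$. On a group manifold we choose $\chi_1,\chi_2>0$ with $\chi_1+\chi_2=\pi$. Put
\begin{equation}
\zeta_j=e^{i\chi_j},\qquad t_j=\tan\frac{\chi_j}2,\qquad b=\sum_j\chi_ja_j,\qquad F_j(z)=\frac{\zeta_jz-1}{z-\zeta_j}=\frac{\lambda+it_j}{\lambda-it_j}.
\end{equation}
The element $b-\frac\pi2a$ lies in $\h_x$ and commutes with $a$, so $e^bx=e^{\pi a/2}x$. We define
\begin{equation}
y=\alpha(e^{\pi a/2}x),\qquad K=\Omega\Ad\kappa,\qquad\kappa(z)=\exp\Big(-i\sum_ja_j\log F_j(z)\Big).\label{eq:sol}
\end{equation}
The map $(x,a)\mapsto(x,y)$ embeds $\mathcal{O}$ as a closed submanifold $Q$. In the compact case this holds because $e^{ta}x$ is shortest up to $t=\pi$, so its midpoint comes before the cut locus. On $AdS_N$, a nonzero $a$ is a unit timelike tangent vector, and $e^{\pi a/2}x$ is that vector viewed in $\mathbb{R}^{2,N-1}$.

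Since $F_j(\infty)=\zeta_j$ and $F_j(0)=\zeta_j^{-1}$, we have $R_\pm=\Omega e^{\pm\ad b}$. Let $\perp$ denote the second component in $\g=\ker(\ad a)\oplus[a,\g]$, and let $Z$ be the restriction of $e^{\ad b}$ to $[a,\g]$. On the eigenspace $\ad a=\pm i$ of $(\g_j)_{\mathbb{C}}$, the map $\Ad\kappa$ equals $F_j^{\pm1}$ and $Z$ equals $\zeta_j^{\pm1}$, which is the position of the pole. Furthermore $Z$ anticommutes with $s_x$, because $s_xa=-a$ and either $\zeta_1=i$ or $\zeta_1\zeta_2=-1$.

Given $u_\pm\in\p_x$, we move $(x,a)$ with the generator
\begin{equation}
\xi=u_++u_-+Zu_+^\perp+Z^{-1}u_-^\perp .\label{eq:xi}
\end{equation}
The last two terms lie in $\h_x$, so $\partial_\sigma x=u_++u_-$. Similarly, in
\begin{equation}
e^{-\ad b}\xi=u_++e^{-2\ad b}u_-+Z^{-1}(u_++u_-)^\perp
\end{equation}
the last term lies in $\h_x$ and the others in $\p_x$. Hence $\partial_\sigma y=R_+u_++R_-u_-$, as (\ref{eq:R}) requires. For $u_-=-u_+$ the generator $\xi=(Z-Z^{-1})u_+^\perp$ runs over all of $\h_x\cap[a,\g]$. Thus (\ref{eq:xi}) produces every tangent vector of $\mathcal{O}$, which proves (\ref{eq:image}).

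With $\partial_\sigma a=[\xi,a]$, equation (\ref{eq:KT}) becomes
\begin{equation}
\Ad\kappa\,\big(U(z)-\xi\big)=(1+z)e^{\ad b}u_++(1+z^{-1})e^{-\ad b}u_--\xi .\label{eq:check}
\end{equation}
On each eigenspace in $[a,\g]_{\mathbb{C}}$, $\xi$ is the value of $U$ at the pole of $\Ad\kappa$. So both sides are linear combinations of $z$, $1$ and $z^{-1}$. They have the same leading terms at $0$ and $\infty$, and they agree at $z=-1$, where $F_j=1$. This proves (\ref{eq:check}).

\subsection{The antipodal condition}\label{sec:anti}

Next we impose $\iota Q=Q$ and (\ref{eq:flip}). At $z=-1$ we get $\Omega^2=1$. If $a\neq0$ and $\Omega$ exchanges $\g_1$ and $\g_2$, comparing poles gives $\chi_1=\chi_2=\pi/2$. Assume these conditions. Since $F_j(1/z)=1/F_j(z)$, the map $K(1/z,q)^{-1}$ is given by (\ref{eq:sol}) with $a$ replaced by $\Omega a$. The vector $a$ can be read off from $K$. So (\ref{eq:flip}) holds exactly when $(y,\Omega a)$ lies in $\mathcal{O}$ and is mapped to $(y,x)$. Its image is $(y,\alpha^2(e^{\pi a}x))$, and we obtain
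\begin{equation}
e^{\pi a}x=\alpha^{-2}(x).\label{eq:pole}
\end{equation}

In the compact case, every $\alpha$ with $\Omega^2=1$ has exactly one such orbit. To see this, note that $\alpha^{-2}$ commutes with $G$, so $s_{\alpha^{-2}(x)}=s_x$. Let $e^{ta}x$, $0\leq t\leq\pi$, be a shortest geodesic from $x$ to $\alpha^{-2}(x)$. Then $e^{2\pi\ad a}=s_{\alpha^{-2}(x)}s_x=1$, and the eigenvalues of $\ad a$ have modulus at most $1$. This gives (\ref{eq:cubic}). Conversely, every solution of (\ref{eq:cubic}) and (\ref{eq:pole}) is a shortest geodesic. By the theorem quoted above, these pairs $(x,a)$ form a single $G$-orbit. The orbit is invariant under $\alpha$, so it contains $(y,\Omega a)$.

On $AdS_N$, equation (\ref{eq:pole}) gives $\alpha^2=1$ for $a=0$ and $\alpha^2=-1$ for $a\neq0$. In the second case $\alpha=\exp(\frac\pi2\alpha)$ lies in $G$. Hence both the future directed and the past directed orbit are allowed.

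These crosscaps are integrable. Indeed, (\ref{eq:KT}) is equivalent to $\partial_\sigma\kappa=\Omega(\tilde U(1/z))\kappa-\kappa U(z)$, which integrates to
\begin{equation}
\kappa(z)\big|_{\sigma=L/2}\;T^{(1)}(z)=\Omega\big(T^{(2)}(1/z)\big)\;\kappa(z)\big|_{\sigma=0}.
\end{equation}
There is a similar relation for the other half of the circle, and $\kappa$ is periodic. Thus $\mathcal{T}_V(z)=\mathcal{T}_{V\circ\Omega}(1/z)$ in every representation.

Finally we simplify the condition on the derivatives. From (\ref{eq:R}) and (\ref{eq:xi}),
\begin{equation}
\partial_\tau x+\Omega\,\partial_\tau y=(1-Z)u_+^\perp-(1-Z^{-1})u_-^\perp=\frac{1-Z}{1+Z}\,\xi^\perp=[\xi,\hat a],\qquad\hat a=\sum_jt_ja_j .
\end{equation}
Pairing with a second generator $\xi'$ gives (\ref{eq:var}) with $\mathcal{F}(\xi,\xi')=\langle[\xi,\hat a],\xi'\rangle$. This is the pullback of the Kirillov form of the adjoint orbit of $\hat a$. It is closed, so the condition follows locally from a boundary term in the action. Both (\ref{eq:var}) and (\ref{eq:R}) fix $\partial_\tau q$ up to a normal vector of $Q$, so they are equivalent.

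In summary, the crosscap is
\begin{equation}
\boxed{\;X(\sigma+\tfrac L2)=\alpha\big(e^{\pi a(\sigma)/2}X(\sigma)\big),\qquad\partial_\tau X(\sigma)+\Omega\,\partial_\tau X(\sigma+\tfrac L2)=\partial_\sigma\hat a(\sigma),\;}\label{eq:main}
\end{equation}
where $(X(\sigma),a(\sigma))\in\mathcal{O}$. Here $\hat a=a$, except on a group manifold with $\Omega$ preserving both factors, where $\hat a=ta_1+t^{-1}a_2$ with any $t>0$. The vector $a(\sigma)$ is not a new field, since $X(\sigma)$ and $X(\sigma+L/2)$ determine it. For $\alpha^2=1$ we have $a=0$ and the crosscap is geometric. For $\alpha^2\neq1$ we call it a \emph{B\"acklund crosscap}.

\section{Classification of integrable crosscaps}\label{sec:class}

We return to an arbitrary integrable crosscap and show that it has the form (\ref{eq:main}).

\subsection{Reduction to one point}\label{sec:red}

Let us normalize the $K$-matrix at infinity:
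\begin{equation}
W(z)=R_+^{-1}K(z)=1+z^{-1}\ad n+O(z^{-2}),\qquad S=W(0).
\end{equation}
By (\ref{eq:twist}), $W(-z)=s_xW(z)s_x$. Hence $n\in\p_x$, and $S$ restricts to an isometry of $\p_x$. With $\omega=R_+^{-1}DR_+$, equation (\ref{eq:KT}) reads
\begin{equation}
DW+\omega W=\ad(zu_++z^{-1}Su_-)\,W-W\ad(zu_++z^{-1}u_-).
\end{equation}
The limit $z\to\infty$ gives $\omega=\ad[u_+,n]$, and so
\begin{equation}
(DW)W^{-1}=\ad\Big(z(1-W)u_++z^{-1}(S-W)u_-+[n,u_+]\Big).\label{eq:W}
\end{equation}
For $u_+=0$ the order $z^{-1}$ term is
\begin{equation}
Dn=(S-1)u_-.\label{eq:Dn}
\end{equation}

Let $\f=\{u\in\p_x:Su=u\}$. The velocity of $q$ is $(u_++u_-,\,R_+(u_++Su_-))$. It vanishes exactly for $u_+=-u_-\in\f$, so $\dim\f=2\dim\M-\dim Q$ is constant. For such controls $\omega=0$ and $DW=0$, which gives
\begin{equation}
[n,u]=0,\qquad W(z)u=u\qquad\text{for all }u\in\f\text{ and all }z.\label{eq:fix}
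\end{equation}

It is enough to find \emph{one} point of $Q$ at which
\begin{equation}
W(z)=\prod_j\Big(\frac{z-\bar\zeta_j}{z-\zeta_j}\Big)^{-i\ad a_j},\label{eq:target}
\end{equation}
with $a$ and $\zeta_j$ as in section \ref{sec:sol}. Indeed, $R_+$ comes from an isometry $r$ with $r(x)=y$. For $\alpha=r\circ e^{-b}$, the solution (\ref{eq:sol}) has the same $(x,y,K)$ at this point. Along a path with given controls $u_\pm(\sigma)$, equations (\ref{eq:KT}) and (\ref{eq:R}) are a closed system of ordinary differential equations for $(x,y,K)$. It is finite dimensional, because the poles of $K$ and their orders are fixed. By local uniqueness, the set of $\sigma$ at which the two solutions agree is open. It is also closed, because both submanifolds are closed. Every point of either submanifold is reached by a controlled path, so the two solutions coincide. Section \ref{sec:anti} then gives (\ref{eq:main}).

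\subsection{Compact symmetric spaces}

\subsubsection*{Choice of the point}

Fix a $G$-orbit of pairs $(x,\nu)$ with $\nu\in\p_x$ regular. This means that the centralizer of $\nu$ in $\g$ is $\mathfrak{a}\oplus\mathfrak{m}$, where $\mathfrak{a}\subset\p_x$ is maximal abelian and $\mathfrak{m}$ is the centralizer of $\mathfrak{a}$ in $\h_x$. The orbit is compact and invariant under parallel transport, and $Q$ is compact. We choose $q$ and $\nu$ that maximize $\langle\nu,n\rangle$.

Differentiating with (\ref{eq:Dn}) gives $\langle\nu,(S-1)u_-\rangle=0$ for all $u_-$, so $\nu\in\f$. By (\ref{eq:fix}), $W(z)$ fixes $\nu$. Since $W(\infty)=1$, it lies in the connected group generated by $(\mathfrak{a}\oplus\mathfrak{m})_{\mathbb{C}}$. This group fixes $\mathfrak{a}$, so $\mathfrak{a}\subset\f$.

The subalgebra fixed by all $W(z)$ is stable under $s_x$, so it has the form $\h^W\oplus\f$. The skew map $\ad\nu$ preserves this subalgebra and exchanges its two parts, and it does the same for $\g$. Comparing ranks gives
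\begin{equation}
\dim\h^W-\dim(\mathfrak{m}\cap\h^W)=\dim\f-\dim\mathfrak{a},\qquad\dim\h_x-\dim\mathfrak{m}=\dim\p_x-\dim\mathfrak{a}.
\end{equation}
The difference of these equations is
\begin{equation}
\dim\h_x/\h^W=\dim\p_x/\f+\dim\mathfrak{m}/(\mathfrak{m}\cap\h^W).\label{eq:count1}
\end{equation}

\subsubsection*{A bound on the poles}

Let $\Lambda$ be the space of $\g$-valued Laurent polynomials with $\Xi(-z)=s_x\Xi(z)$. Let $\Lambda_W$ be the subspace on which $W\Xi$ is again a Laurent polynomial. We claim that
\begin{equation}
\Lambda=\Lambda_W+(z-z^{-1})\p_x .\label{eq:span}
\end{equation}
Consider the curvature (\ref{eq:curv}) and its iterated covariant derivatives, with controls that have $u_-=0$. Their first $\g_{\mathbb{C}}$-components lie in $\Lambda_W$, because $K$ maps them to the fourth components. They vanish at $z=-1$ and contain no power below $z^{-1}$. Their leading terms are $\pm z^k[u_1,[\dots,[u_{k-1},u_k]]]$ with $k\geq2$. By (\ref{eq:sym}) these span all terms of degree $k$ allowed in $\Lambda$.

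For real $z$ the map $W$ is orthogonal, so it has no real poles. We can therefore choose an even real polynomial $P$ that vanishes at $z=\pm1$, vanishes to high order at $z=0$, and equals $1$ to high order at the poles of $W$. For $\Xi\in\Lambda$ we then have $(1-P)\Xi\in\Lambda_W$, while $P\Xi$ is a polynomial vanishing at $z=-1$. Subtracting the above elements reduces $P\Xi$ to $zu+\eta+z^{-1}u'$ with $u,u'\in\p_x$ and $\eta\in\h_x$. This still vanishes at $z=-1$, so $\eta=0$ and $u'=-u$. This proves (\ref{eq:span}).

By (\ref{eq:fix}), $(z-z^{-1})\f\subset\Lambda_W$. Also $\h_x\cap\Lambda_W=\h^W$, since a Laurent polynomial that is regular at $0$ and $\infty$ is constant. Hence
\begin{equation}
\dim\h_x/\h^W\leq\dim\Lambda/\Lambda_W\leq\dim\p_x/\f .
\end{equation}
Comparing with (\ref{eq:count1}), we find
\begin{equation}
\mathfrak{m}\subset\h^W,\qquad\Lambda=\Lambda_W+\h_x .\label{eq:count2}
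\end{equation}

\subsubsection*{The form of the $K$-matrix}

Extend $\mathfrak{a}$ to a Cartan subalgebra of $\g$ by a maximal abelian subalgebra of $\mathfrak{m}$. Since $W$ fixes it pointwise, $W$ multiplies each root vector $e_\gamma$ by a rational function $f_\gamma(z)$, and $f_{\gamma+\delta}=f_\gamma f_\delta$.

If $\gamma$ vanishes on $\mathfrak{a}$, then $e_\gamma\in\mathfrak{m}_{\mathbb{C}}$ and $f_\gamma=1$. Otherwise $s_xe_\gamma$ belongs to a different root, and we apply the complexification of (\ref{eq:count2}) to $\Xi=z(e_\gamma-s_xe_\gamma)$. The $e_\gamma$-component shows that $(z-c)f_\gamma(z)$ is a Laurent polynomial for some $c$. So $f_\gamma$ has at most one pole, counted with multiplicity. Since $f_\gamma(\infty)=1$ and $|f_\gamma|=1$ on the real axis, either $f_\gamma=1$ or
\begin{equation}
f_\gamma(z)=\frac{z-\bar\zeta}{z-\zeta},\qquad\gamma(n)=2i\operatorname{Im}\zeta\neq0 .
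\end{equation}

Choose the positive roots so that $\operatorname{Im}\gamma(n)\geq0$ for all of them. The functions of the simple roots then have poles above the real axis and zeros below it, so nothing cancels in their products. The highest root of $\g_j$ contains every simple root of $\g_j$, and its function has at most one pole. Therefore at most one simple root of $\g_j$ has $f_\gamma\neq1$, and this root enters the highest root with coefficient one. Let $a_j$ be the Cartan element on which this root equals $i$ and the other simple roots vanish; if there is no such root, let $a_j=0$. Then $W$ has the form (\ref{eq:target}), with $(\ad a)^3=-\ad a$, $\operatorname{Im}\zeta_j>0$ and $n=2\sum_j(\operatorname{Im}\zeta_j)a_j$.

It remains to locate the poles when $a\neq0$. The relation $W(-z)=s_xW(z)s_x$ gives $\zeta_1=-\bar\zeta_1$ if $\g$ is simple. On a group manifold it shows that both $a_j$ are nonzero and $\zeta_2=-\bar\zeta_1$. In either case $a$ is proportional to $n$, so $a\in\p_x$, and all poles have the same modulus. The poles do not depend on $q$, and by (\ref{eq:flip}) they are permuted by $z\to1/z$. Hence $|\zeta_j|=1$. These are the values of section \ref{sec:sol}, so section \ref{sec:red} applies.

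Different data give different crosscaps. Indeed, the crosscap determines $K$, and $K$ determines $\Omega=K(-1)$, the vector $a$ and its poles. The isometry $\alpha$ is then fixed by $\Omega$ and $y=\alpha(e^{\pi a/2}x)$. An element $g\in G$ replaces $\alpha$ by $g\alpha g^{-1}$, so the residual symmetry is the centralizer of $\alpha$.

\medskip
\noindent\emph{In summary, on a compact, simply connected, irreducible symmetric space the integrable crosscaps are exactly the conditions (\ref{eq:main}), where $\alpha$ is an isometry with $\alpha_*^2=1$ and $e^{sa}x$, $0\leq s\leq\pi$, runs over the shortest geodesics from $x$ to $\alpha^{-2}(x)$. Each $\alpha$ gives one crosscap, unless $\M$ is a group manifold, $\alpha^2\neq1$ and $\alpha_*$ preserves both factors. In that case it gives a family labelled by $t>0$. The residual symmetry algebra is the fixed subalgebra of $\alpha_*$.}

\subsection{Anti-de Sitter space}

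Here $\p_x\cong\mathbb{R}^{1,N-1}$ and $\h_x\cong\wedge^2\p_x$, and two vectors commute only if they are parallel. If $n$ vanishes on an open set, then (\ref{eq:Dn}) gives $\f=\p_x$ there, and (\ref{eq:fix}) gives $W=1$. This is (\ref{eq:target}) with $a=0$. So we may assume that $n\neq0$ on a dense open set, and we work on this set. By (\ref{eq:fix}), $\f\subset\mathbb{R}n$.

We first determine $S$. Take the curvature (\ref{eq:curv}) for two controls with $u_+=0$ and $u_-=u,u'$. Its first component has the form
\begin{equation}
\Xi=z^{-2}[u,u']+z^{-1}u_1+\eta+zu_2,\qquad u_1,u_2\in\p_x,\quad\eta\in\h_x .
\end{equation}
Up to the factor $R_+$, $W\Xi$ is the fourth component. It is a Laurent polynomial with the same range of powers. Its $z^{-2}$ and $z^0$ coefficients are $S[u,u']$ and $\eta+[n,u_2]$. Both $\Xi$ and $W\Xi$ vanish at $z=-1$, and the $\h_x$-parts of these two conditions give $(S-1)[u,u']=-[n,u_2]$. Thus $(S-1)\h_x\subset[n,\p_x]$.

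Taking orthogonal complements, we see that $S$ fixes $\wedge^2(n^\perp)$ pointwise, where $n^\perp\subset\p_x$ is the hyperplane orthogonal to $n$. So $S$ preserves every plane in $n^\perp$. As $\dim n^\perp\geq3$, it preserves every line too, and it equals $\pm1$ on $n^\perp$. The plus sign contradicts $\dim\f\leq1$. An isometry equal to $-1$ on $n^\perp$ is either $-1$, or else $n$ is not null and $Sn=n$. Since $\dim\f$ is constant, the same alternative holds at all points. In the first case $S=s_x$ and $DS=0$. Then (\ref{eq:W}) at $z=0$, $u_-=0$ gives $[n,u_+]=0$ for all $u_+$, contradicting $n\neq0$.

Hence $\f=\mathbb{R}n$ and $W(z)n=n$. We differentiate the last identity with $u_+=0$ and $u_-=u\in n^\perp$. Using (\ref{eq:W}) and $Dn=-2u$, we get $W(2z-\ad n)u=(2z+\ad n)u$. Since $W$ commutes with $\ad n$,
\begin{equation}
W=\frac{2z+\ad n}{2z-\ad n}\qquad\text{on }[n,\g].\label{eq:cayley}
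\end{equation}
This subspace generates $\g$, so $W$ is determined. Its poles are $\pm\zeta$, where $\pm2\zeta$ are the nonzero eigenvalues of $\ad n$. By (\ref{eq:flip}), $\zeta^4=1$. For timelike $n$ we have $\zeta=i$, and (\ref{eq:cayley}) is (\ref{eq:target}) with $a=n/2$.

We still have to exclude spacelike $n$, for which $\zeta=1$. By continuity (\ref{eq:cayley}) then holds on all of $Q$. On $\mathbb{R}^{2,N-1}$ the matrix $n$ has eigenvalues $\pm2$ on two null lines $\ell_\pm$, whose span contains $x$. It vanishes on their orthogonal complement $E$, which is Lorentzian. Let $r\in O(2,N-1)$ induce $R_+$, with $rx=y$. Then $K=\Ad k$, where
\begin{equation}
k=r\,\frac{2z+n}{2z-n},\qquad\partial_\sigma k=\tilde U(1/z)k-kU(z),\qquad k(1/z,\iota q)\,k(z,q)=-1 .\label{eq:k}
\end{equation}
The last product is $\pm1$ by (\ref{eq:flip}), and its sign follows from $k(0,q)x=-y$ and $k(\infty,\iota q)y=x$.

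Expand $k=k_{-1}/(z+1)+k_0+\dots$. Since $U$ and $\tilde U$ vanish at $z=-1$, the residue $k_{-1}$ is constant on $Q$. Its kernel is $\ell_+^\perp$. Evaluating it at $\iota q$ with the last equation of (\ref{eq:k}) shows that its image is $\ell_+$. At the next order, $\partial_\sigma k_0$ maps $\ell_+^\perp$ into $\ell_+$. Also $k_0\ell_+=0$. So $k_0$ induces a constant isometry $I$ of $\ell_+^\perp/\ell_+\cong E$. At $q$ it is represented by $r$ on $E$, and at $\iota q$ by $-r^{-1}$ on $rE$. Therefore $I^2=-1$. This is impossible in a Lorentzian space: for timelike $v$, the vector $Iv$ would be timelike and orthogonal to $v$.

\medskip
\noindent\emph{In summary, the integrable crosscaps of $AdS_N$, $N\geq4$, are the geometric ones and the B\"acklund crosscaps (\ref{eq:main}) with $\alpha\in O(2,N-1)$, $\alpha^2=-1$. The latter exist for odd $N$ and have residual symmetry $U(1,\frac{N-1}2)$. There are two for each $\alpha$, distinguished by the time orientation of $a$.}

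\subsection*{Examples}

For even $N$, let $\mathcal{J}$ be a real antisymmetric $N\times N$ matrix with $\mathcal{J}^2=-1$. Let $D_k$ be the diagonal matrix with $k$ entries $-1$ and $N-k$ entries $+1$.

\subsubsection*{$O(N)$ sigma model}

For $S^{N-1}$, $N\geq3$, we need $\alpha\in O(N)$ with $\alpha^2=\pm1$. Up to conjugation, $\alpha=D_k$ or $\alpha=\mathcal{J}$. The first choice gives the $SO(k)\times SO(N-k)$ crosscaps of \cite{G2}. The second is a B\"acklund crosscap with symmetry $U(N/2)$.

In terms of the unit vector $\phi$ and $\psi(\sigma)=\mathcal{J}^{-1}\phi(\sigma+L/2)$, we have $a=\psi\phi^t-\phi\psi^t$. The crosscap conditions are
\begin{equation}
\begin{gathered}
\phi\cdot\psi=0,\\
\partial_-\psi-\partial_+\phi=-(\psi\cdot\partial_+\phi)(\psi+\phi),\qquad
\partial_+\psi+\partial_-\phi=(\psi\cdot\partial_-\phi)(\psi-\phi).
\end{gathered}\label{eq:sphere}
\end{equation}
These are Pohlmeyer's B\"acklund equations \cite{Pohl} between $\phi(\tau,\sigma)$ and $\psi(-\tau,\sigma)$, imposed at $\tau=0$. The shift by $L/2$ sends $(\phi,\psi)$ to $(\mathcal{J}\psi,-\mathcal{J}\phi)$. The minus sign is the one that rules out a geometric crosscap. Here it exchanges the two B\"acklund equations, so (\ref{eq:sphere}) is consistent. The $K$-matrix in the vector representation is
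\begin{equation}
\mathcal{J}\kappa=\mathcal{J}\Big(1+\frac{2}{1+\lambda^2}\big[\lambda(\psi\phi^t-\phi\psi^t)-\phi\phi^t-\psi\psi^t\big]\Big).
\end{equation}
For $N=4$ the sphere is a group manifold, and (\ref{eq:sphere}) is the member $t=1$ of a family.

\subsubsection*{Sigma model on $\mathbb{C}\mathrm{P}^{N-1}$}

For $N\geq3$ only the identity isometry acts trivially on $\mathfrak{su}(N)$. So every integrable crosscap is geometric. In homogeneous coordinates the involutions are, up to conjugation,
\begin{equation}
Y\mapsto D_kY,\qquad Y\mapsto\bar Y,\qquad Y\mapsto\mathcal{J}\bar Y,
\end{equation}
with symmetries $S(U(k)\times U(N-k))$, $SO(N)$ and $Sp(N)$.

The last map was discarded in \cite{G2} because it squares to $-1$ on $\mathbb{C}^N$. This sign is a gauge transformation, however, and the map is an involution of $\mathbb{C}\mathrm{P}^{N-1}$. For instance, $Y(\sigma+L/2)=e^{2\pi i\sigma/L}\mathcal{J}\bar Y(\sigma)$ is compatible with periodic $Y$.

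\subsubsection*{Principal chiral model}

The isometries of $SU(N)$, $N\geq3$, are left and right translations composed with one of $g\mapsto g,\ \bar g,\ g^{-1},\ g^t$. We need $\alpha^2$ to be multiplication by a central element. Table \ref{tab:SUN} lists the solutions up to conjugation. When $\alpha^2=e^{2\pi im/N}$ with $0<m<N$, the allowed values of $g(\sigma+L/2)$ at fixed $g(\sigma)$ form the Grassmannian of $m$-planes in $\mathbb{C}^N$. The crosscaps of \cite{G2} are those entries of the first two rows for which $\alpha$ is a group automorphism.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
$\alpha(g)$ & $\alpha^2$ & Residual symmetry\\
\hline\hline
$e^{i\pi m/N}D_k\,g\,D_l$ & $e^{2\pi im/N}$ & $S(U(k)\times U(N-k))\times S(U(l)\times U(N-l))$\\
\hline
$c\,E_1\,\bar g\,E_2$ & $E_1^2E_2^2$ & $H_1\times H_2$\\
\hline
$c\,g^{-1}$ & $1$ & $SU(N)$\\
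\hline
$c\,g^t$ & $c^2$ & $SU(N)$\\
\hline
\end{tabular}
\caption{Integrable crosscaps of $SU(N)$. Here $m+k+l$ is even, $c^N=1$, and $(E_i,H_i)$ is $(1,SO(N))$ or $(\mathcal{J},Sp(N))$. Entries with $\alpha^2\neq1$ are B\"acklund crosscaps. In the first two rows these carry the parameter $t$.}
\label{tab:SUN}
\end{table}

\section{Crosscaps in the AdS/CFT duality}\label{sec:adscft}

\subsection{Bosonic strings}

On $AdS_5\times S^5$ and $AdS_4\times\mathbb{C}\mathrm{P}^3$ we can choose one crosscap for each factor. The maps $R_\pm$ are isometries, so $T_{++}(\sigma)=T_{--}(\sigma+L/2)$ for the stress tensor of each factor. These crosscaps are therefore compatible with the Virasoro constraints.

In \cite{G2} the half-BPS subalgebras $\mathfrak{gl}(3|2)\oplus\mathfrak{gl}(1|2)$ and $\mathfrak{osp}(5|2)\oplus\mathfrak{osp}(1|2)$ were dropped because no bosonic crosscap had the required symmetry. That obstruction is now gone. The first subalgebra needs $U(3)$ on $S^5$ or $U(1,2)$ on $AdS_5$, and both are realized by B\"acklund crosscaps. The second needs $Sp(4)$ on $\mathbb{C}\mathrm{P}^3$, which is geometric. We have not constructed the fermionic gluing conditions.

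\subsection{Comparison with weak coupling}

The $SO(6)$ chain of $\mathcal{N}=4$ SYM and the alternating $SU(4)$ chain of ABJM theory each have five symmetry classes of crosscap states in \cite{G1}. Table \ref{tab:match} lists all integrable crosscaps of $S^5$ and $\mathbb{C}\mathrm{P}^3$. Each of the five classes occurs for both targets, and no other class occurs. This is an agreement of residual symmetries; we do not derive an interpolation in the coupling.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
Residual symmetry & $\alpha$ on $S^5$ & $\alpha$ on $\mathbb{C}\mathrm{P}^3$\\
\hline\hline
$\mathfrak{so}(6)\cong\mathfrak{su}(4)$ & $\pm1$ & $Y\mapsto Y$\\
\hline
$\mathfrak{so}(5)\cong\mathfrak{sp}(4)$ & $\pm D_1$ & $Y\mapsto\mathcal{J}\bar Y\;{}^{*}$\\
\hline
$\mathfrak{so}(4)\oplus\mathfrak{so}(2)$ & $\pm D_2$ & $Y\mapsto D_2Y$\\
\hline
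$\mathfrak{so}(3)\oplus\mathfrak{so}(3)$ & $D_3$ & $Y\mapsto\bar Y$\\
\hline
$\mathfrak{u}(3)$ & $\mathcal{J}$ (B\"acklund)$\;{}^{*}$ & $Y\mapsto D_1Y$\\
\hline
\end{tabular}
\caption{All integrable crosscaps of $S^5$ and $\mathbb{C}\mathrm{P}^3$, up to isometry. The stars mark the two classes excluded in \cite{G2}.}
\label{tab:match}
\end{table}

\section{Conclusion}

We showed that, for the gluing conditions (\ref{eq:glue}), the classical integrability condition forces a $KT$-relation with a rational $K$-matrix. We solved this relation for crosscaps on all compact, simply connected, irreducible symmetric spaces and on $AdS_N$, $N\geq4$. Every solution has the form (\ref{eq:main}). The isometry that labels it has to be an involution on the symmetry algebra, but not on the target. When $\alpha^2\neq1$, a B\"acklund transformation along the crosscap compensates for $\alpha^2$. With the complete lists, the residual symmetries for $S^5$ and $\mathbb{C}\mathrm{P}^3$ are the same at weak and at strong coupling.

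Our results are classical and bosonic, and they do not cover crosscaps with their own degrees of freedom. The natural next steps are to extend the B\"acklund crosscaps to the Green--Schwarz string and to find out whether they arise in the dual gauge theories.

\begin{thebibliography}{99}
\bibitem{Ishibashi} N.~Ishibashi, \emph{The boundary and crosscap states in conformal field theories}, Mod. Phys. Lett. A 4 (1989) 251.
\bibitem{CK} J.~Caetano and S.~Komatsu, \emph{Crosscap states in integrable field theories and spin chains}, arXiv:2111.09901.
\bibitem{GZ} S.~Ghoshal and A.~Zamolodchikov, \emph{Boundary S-matrix and boundary state in two-dimensional integrable quantum field theory}, arXiv:hep-th/9306002.
\bibitem{PPV} L.~Piroli, B.~Pozsgay and E.~Vernier, \emph{What is an integrable quench?}, arXiv:1709.04796.
\bibitem{G1} T.~Gombor, \emph{Integrable crosscap states in $\mathfrak{gl}(N)$ spin chains}, JHEP 10 (2022) 096, arXiv:2207.10598.
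\bibitem{CR} J.~Caetano and L.~Rastelli, \emph{Holography for $\mathcal{N}=4$ on $\mathbb{RP}^4$}, arXiv:2206.06375.
\bibitem{CKSW} J.~Caetano, S.~Komatsu, P.~Soresina and A.~Wallberg, \emph{Orientifold and integrability: $\mathcal{N}=4$ super-Yang-Mills on $\mathbb{RP}^4$}, arXiv:2610.28725.
\bibitem{G2} T.~Gombor, \emph{Integrable crosscaps in classical sigma models}, arXiv:2210.02230.
\bibitem{Pohl} K.~Pohlmeyer, \emph{Integrable Hamiltonian systems and interactions through quadratic constraints}, Commun. Math. Phys. 46 (1976) 207.
\bibitem{ZM} V.~E.~Zakharov and A.~V.~Mikhailov, \emph{Relativistically invariant two-dimensional models of field theory which are integrable by means of the inverse scattering problem method}, Sov. Phys. JETP 47 (1978) 1017.
\bibitem{HSS} J.~Harnad, Y.~Saint-Aubin and S.~Shnider, \emph{B\"acklund transformations for nonlinear sigma models with values in Riemannian symmetric spaces}, Commun. Math. Phys. 92 (1984) 329.
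\bibitem{BCZ} P.~Bowcock, E.~Corrigan and C.~Zambon, \emph{Classically integrable field theories with defects}, arXiv:hep-th/0305022.
\bibitem{DR} S.~Demulder and T.~Raml, \emph{Integrable defects and B\"acklund transformations in Yang-Baxter models}, arXiv:2112.13606.
\bibitem{FSW} J.~Fuchs, C.~Schweigert and K.~Waldorf, \emph{Bi-branes: target space geometry for world sheet topological defects}, arXiv:hep-th/0703145.
\bibitem{HKKL} W.~Harada, J.~Kaidi, Y.~Kusuki and Y.~Liu, \emph{New crosscap states}, arXiv:2508.18357.
\bibitem{CN} B.-Y.~Chen and T.~Nagano, \emph{A Riemannian geometric invariant and its applications to a problem of Borel and Serre}, Trans. Amer. Math. Soc. 308 (1988) 273.
\bibitem{Giles} R.~Giles, \emph{Reconstruction of gauge potentials from Wilson loops}, Phys. Rev. D 24 (1981) 2160.
\bibitem{Helg} S.~Helgason, \emph{Differential Geometry, Lie Groups, and Symmetric Spaces}, Academic Press, 1978.
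\end{thebibliography}

\end{document}
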